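\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
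\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Components of moduli spaces of equivariant bundles]{Fixed points in the affine Grassmannian and components of moduli spaces of equivariant bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simply connected semisimple complex group $G$, Henderson divided the fixed-point set of an involution on the big cell of the affine Grassmannian into strata. They are labelled by conjugacy classes of homomorphisms $N\to G$, where $N$ is the normalizer of the diagonal torus of $\SL(2)$. We prove for every $G$ that the strata are connected, and that a stratum is nonempty exactly when one dominance inequality holds. We also prove connectedness of the corresponding moduli spaces of framed bundles for finite subgroups of $N$; for cyclic groups this is a conjecture of Braverman and Finkelberg. The statement does not extend to all finite subgroups of $\SL(2)$: it fails for the binary icosahedral group and $G$ of type $\mathrm{E}_8$.
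\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}

Fix a simply connected semisimple group $G$ over $\C$, with Lie algebra $\fg$. Let $\Bun_G(\Aa^2)$ be the moduli space of principal $G$-bundles on $\Pp^2$ with a \emph{framing}, that is, a trivialization on the line $\ell_\infty=\Pp^2\smallsetminus\Aa^2$. For a reductive subgroup $\Gamma\subseteq\SL(2)$, the fixed-point set $\Bun_G(\Aa^2/\Gamma)$ parametrizes $\Gamma$-equivariant framed bundles. Such a bundle has two evident discrete invariants: its second Chern class, and the conjugacy class of the homomorphism $\Gamma\to G$ given by its fibre at the origin. One would like to know which values occur, and whether they determine the connected component.

Up to conjugacy there are three infinite groups $\Gamma$ to consider.
\begin{itemize}
\item For $\Gamma=\SL(2)$, the components are the nilpotent orbits of $G$, by Kronheimer~\cite{kron}.
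\item For the diagonal torus $\Gm$, they are open subsets of the Schubert cells of the affine Grassmannian, by Braverman and Finkelberg~\cite{bf}.
\item For $N=\langle\Gm,\sn\rangle$, where $\sn=[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}]$, Henderson~\cite{h} described the moduli space as the fixed-point set of an involution. He answered both questions for $G=\SL(r)$ and left them open in general.
\end{itemize}
Our main result answers both questions for $\Gamma=N$ and all $G$. We then take up the connectedness question for finite $\Gamma$.

\subsection{The main theorem}

Let $\Gr_0$ be the open cell of the affine Grassmannian $\Gr$ given by the group $G_-=\ker(G[t^{-1}]\to G)$. For $\lambda$ in the set $\Lambda^+$ of dominant coweights, let $\Gr_0^\lambda$ be its intersection with the Schubert cell $\Gr^\lambda$. Achar and Henderson~\cite{ah} introduced the involution
\[ \iota(g(t^{-1}))=g(-t^{-1})^{-1} \]
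of $\Gr_0$. By~\cite[Theorem 1.3]{h}, $(\Gr_0^\lambda)^\iota$ is a disconnected union of varieties $(\Gr_0)^{\iota,\xi}$, one for each conjugacy class $\xi$ of homomorphisms $N\to G$ extending $\lambda$. Moreover, $(\Gr_0)^{\iota,\xi}$ is isomorphic to the part $\Bun_G^\xi(\Aa^2/N)$ of the moduli space where $N$ acts by $\xi$ at the origin.

We record a homomorphism $N\to G$ as a pair $(\lambda,\sigma)$, where $\lambda$ is its restriction to $\Gm$ and $\sigma$ is the image of $\sn$. Thus $\sigma$ inverts $\lambda$, and $\sigma^2=\lambda(-1)$. Since $\sigma^4=1$ and $G$ is simply connected, there is a unique $\kappa\in\Lambda^+$ such that
\begin{equation}\label{eqn:kappa}
\kappa(\ii)\text{ is conjugate to }\sigma\quad\text{and}\quad\langle\kappa,\alpha\rangle\leq4\text{ for all roots }\alpha,
\end{equation}
where $\ii=\sqrt{-1}$. Write $\leq$ for the dominance order and $\rho$ for half the sum of the positive roots.

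\begin{thm}\label{thm:main}
Let $\xi$ be the class of $(\lambda,\sigma)$, with $\lambda\in\Lambda^+$, and define $\kappa$ by~\eqref{eqn:kappa}.
\begin{enumerate}
\item $(\Gr_0)^{\iota,\xi}\cong\Bun_G^\xi(\Aa^2/N)$ is nonempty if and only if $\kappa\leq\lambda$.
\item If nonempty, it is nonsingular and connected, of dimension
\[ \langle\lambda,\rho\rangle+\tfrac14\bigl(\dim\fg-\tr(\sigma,\fg)\bigr). \]
\end{enumerate}
\end{thm}

\noindent
So the connected components of $(\Gr_0^\lambda)^\iota$ correspond bijectively to the classes $\xi$ extending $\lambda$ for which $\kappa\leq\lambda$. Since $\kappa$ takes finitely many values, only finitely many strata are empty when $G$ is almost simple.

For $G=\SL(r)$ the theorem is~\cite[Proposition 4.11 and Remark 4.13]{h}, which rests on the theory of quiver varieties and in particular on Crawley-Boevey's connectedness theorem~\cite{c-b}. Our proof does not use quiver varieties, and treats all types together.

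\begin{rmk}
Fixed-point sets of such involutions have been studied recently by Lu, Wang and Weekes~\cite{lww}, in connection with twisted Yangians, and by Chen and Yi~\cite{cy1,cy2}. Chen and Yi classify the relevant orbits in the loop group, and show that nonemptiness of a stratum is equivalent to a closure relation between two orbits~\cite[Section 5]{cy2}. Theorem~\ref{thm:main}(1) puts that relation in closed form for Henderson's strata.
\end{rmk}

\subsection{Finite subgroups}

Now let $G$ be almost simple, with dual Coxeter number $h^\vee$. Normalize the second Chern class $a=a(\cF)$ by $c_2(\ad\cF)=2h^\vee a$, and write $\Bun_G^a(\Aa^2)$ for the corresponding part of $\Bun_G(\Aa^2)$.

Let $\Gamma\subset\SL(2)$ be finite. As in~\cite{bf}, we allow $\Gamma$ to act on the framing through a homomorphism $\tau_\infty:\Gamma\to G$. Let $\Bun_{G,\tau_\infty}^{\tau,a}(\Aa^2/\Gamma)$ be the set of fixed points in $\Bun_G^a(\Aa^2)$ for which the action at the origin is conjugate to $\tau:\Gamma\to G$. It is a nonsingular variety.

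\begin{thm}\label{thm:finite}
The variety $\Bun_{G,\tau_\infty}^{\tau,a}(\Aa^2/\Gamma)$ is connected or empty, for all $\tau$ and $a$, in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is cyclic and $\tau_\infty$ is arbitrary;
\item $\Gamma$ is binary dihedral and $\tau_\infty$ is trivial.
\end{enumerate}
\end{thm}

\noindent
Part (1) is~\cite[Conjecture 4.5]{bf}. The cases established in~\cite{bf,bfg} include those where $\Gamma$ is trivial, where $G=\SL(r)$, and where $|\Gamma|$ is large relative to the other data. The moduli spaces in part (2) were proposed for study in~\cite[Remark 3.12]{h}. The hypothesis on $\tau_\infty$ in part (2) cannot be dropped; see Remark~\ref{rmk:sp8}.

For trivial $\tau_\infty$, connectedness therefore holds for $\SL(2)$ and for every closed subgroup of $N$. It is natural to expect it for every reductive subgroup of $\SL(2)$, but this is false.

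\begin{thm}\label{thm:e8}
Let $\Gamma$ be binary icosahedral, let $G$ be of type $\mathrm{E}_8$, and let $\tau$ and $\tau_\infty$ be trivial. Then $\Bun_{G,\tau_\infty}^{\tau,480}(\Aa^2/\Gamma)$ is disconnected.
\end{thm}

\noindent
The unexpected component comes from the bundle on a singular del Pezzo surface constructed by Friedman and Morgan~\cite{fm}. We do not treat the binary tetrahedral and octahedral groups, and we give no nonemptiness criterion for finite $\Gamma$.

\subsection{Structure of the paper}

Section~\ref{sect:recollections} collects known facts and expresses the strata in terms of orbits in the loop group. Section~\ref{sect:N} proves Theorem~\ref{thm:main}: part (2) in \S\S\ref{ss:dressing}--\ref{ss:tangent}, and the two directions of part (1) in \S\S\ref{ss:necessity}--\ref{ss:sufficiency}. Section~\ref{sect:finite}, which is independent of Section~\ref{sect:N}, proves Theorems~\ref{thm:finite} and~\ref{thm:e8}.

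\section{Recollections}
\label{sect:recollections}

\subsection{Principal bundles}

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\Lambda$ be the cocharacter lattice of $T$, which is the coroot lattice, and $W$ the Weyl group. For $\nu,\lambda\in\Lambda^+$, the relation $\nu\leq\lambda$ holds exactly when $\nu$ lies in the convex hull $\conv(W\lambda)$. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] Every $G$-bundle on a smooth affine curve, or over $\C((s))$, is trivial~\cite{harder,st1}.
\item[(F2)] For a field $k\supseteq\C$, the group $G(k)$ is generated by root subgroups~\cite{st2}. So each of its elements is the endpoint $g(1)$ of a \emph{path} $g(z)\in G(k[z])$ with $g(0)=1$.
\item[(F3)] If a finite group acts on a quasiprojective variety, an equivariant bundle descends to the quotient whenever each stabilizer acts trivially on the corresponding fibre (Kempf's lemma).
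\item[(F4)] $G$-bundles on $\Pp^1$ are classified by their splitting type $\nu\in\Lambda^+$, which can only increase under specialization. The automorphism group is the semidirect product of $Z_G(\nu)$ and a unipotent group~\cite{ram}. The trivial bundle is open and dense in the moduli stack, and is characterized by $H^1(\ad\cF(-1))=0$. A family of trivial bundles is pulled back from its base.
\item[(F5)] Bundles, and families of bundles, can be glued from their restrictions to the complement and to the formal neighbourhood of a Cartier divisor~\cite{bl}.
\item[(F6)] For $G$ almost simple, $\Bun_G^a(\Aa^2)$ is a nonsingular connected variety and a fine moduli space (see~\cite{bfg} and~\cite[Section 2.2]{bfn}). It is unchanged if $\Pp^2$ is modified by blowing up and down at infinity; compare~\cite[\S3.6]{h}.
\end{enumerate}

\subsection{Orbits in the loop group}

Put $F=\C((t))$, $O=\C[[t]]$ and $F_0=\C((t^2))$, so that $\Gr=G(F)/G(O)$. A bar denotes the substitution $t\mapsto-t$. The group $G(F)$ acts on
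\[ \cX=\{\gamma\in G(F)\mid\gamma\bar\gamma=1\}\qquad\text{by}\qquad g\cdot\gamma=g\gamma\bar g^{-1}. \]
If $\xi$ is the class of $(\lambda,\sigma)$, then $t^\lambda\sigma\in\cX$, and we let $\cX^\xi$ be its $G(O)$-orbit. The next statement is a special case of results of Chen and Yi~\cite[Theorem 13 and Proposition 25]{cy1}. We include the short argument.

\begin{prop}\label{prop:orbits}
The set $\cX$ is a single $G(F)$-orbit, and is the disjoint union of the sets $\cX^\xi$.
\end{prop}

\begin{proof}
Elements of $\cX$ are cocycles for the Galois group $\langle c\rangle$ of $F/F_0$, so the first claim follows from (F1).

The map $\gamma\mapsto\gamma c$ identifies $\cX$ with the set of involutions in the coset $G(F)c$ of $G(F)\rtimes\langle c\rangle$, and the action with conjugation. Write $x_\lambda=t^\lambda G(O)\in\Gr$. Each $G(O)$-orbit contains an element $\gamma$ with $\gamma x_0=x_\lambda$, for a unique $\lambda\in\Lambda^+$. This element is unique up to the common stabilizer $J$ of $x_0$ and $x_\lambda$. The involution $\gamma c$ exchanges these two points, so $-\lambda\in W\lambda$.

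We have $J=J_u\rtimes Z_G(\lambda)$, where $J_u$ is the pro-unipotent radical. The elements $t^\lambda\sigma c$, for $\sigma\in G$ inverting $\lambda$, also exchange $x_0$ and $x_\lambda$. Together with $Z_G(\lambda)$ they form a complement to $J_u$ in $\langle J,\gamma c\rangle$. Since $H^1(\Z/2,J_u)$ is trivial, every involution in this group is $J_u$-conjugate to its projection to the complement. Two elements of the complement are $J$-conjugate only if they are $Z_G(\lambda)$-conjugate. Finally, $(t^\lambda\sigma c)^2=\sigma^2\lambda(-1)$.
\end{proof}

\begin{lem}\label{lem:strata}
We have $(\Gr_0)^{\iota,\xi}=\cX^\xi\cap G_-$.
\end{lem}

\begin{proof}
Both sides partition $(\Gr_0)^\iota=\cX\cap G_-$ as $\xi$ varies, so one inclusion suffices. By~\cite[Proposition 3.9]{h}, a fixed point $\gamma=q_1t^\lambda q_2$ with $q_1,q_2\in G[t]$ lies in the stratum of the pair $(\lambda,(t^\lambda q_2(0)q_1(0)t^\lambda)|_{t=0})$.

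Suppose $\gamma=h\cdot(t^\lambda\sigma)\in G_-$ with $h\in G(O)$. As $G[t]$ is $t$-adically dense in $G(O)$, we can take $q_1\in G[t]$ congruent to $h$ modulo a high power of $t$. Then $q_2=t^{-\lambda}q_1^{-1}\gamma$ lies in $G[t,t^{-1}]\cap G(O)=G[t]$, and $q_2(0)q_1(0)=\sigma$. Since $t^\lambda\sigma t^\lambda=\sigma$, the claim follows.
\end{proof}

\subsection{An example}

Take $G=\SL(r)$. Suppose that $\lambda$ has $b$ positive odd entries and $e$ positive even entries, and that $-1$ has multiplicity $m$ as an eigenvalue of $\sigma$ on the zero weight space. On $\C^r$, the eigenvalues $\pm\ii$ of $\sigma$ then have multiplicity $b$ each, and $-1$ has multiplicity $e+m$, an even number $2d$. Hence
\[ \kappa=(2^d,1^b,0,\dots,0,(-1)^b,(-2)^d). \]
Comparing the sums of the positive entries of $\kappa$ and $\lambda$ turns $\kappa\leq\lambda$ into
\[ m\leq\textstyle\sum_j\max\{\lambda_j-1,0\}. \]
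The other partial sum inequalities follow from this one, because at most $b$ entries of $\lambda$ equal $1$. This is the criterion of~\cite[Proposition 4.11]{h}.

\section{The case $\Gamma=N$}
\label{sect:N}

\subsection{Dressing transformations}
\label{ss:dressing}

The following construction is a form of the dressing action from the theory of Poisson groups~\cite{sts}. Let $\gamma\in\cX$. By Proposition~\ref{prop:orbits}, its stabilizer $\Stab(\gamma)\subset G(F)$ is conjugate to $G(F_0)$. If $k\in\Stab(\gamma)$ factors as $k_-k_+$ with $k_-\in G_-$ and $k_+\in G(O)$, define
\begin{equation}\label{eqn:dress}
\gamma^k=k_-^{-1}\cdot\gamma=k_+\cdot\gamma.
\end{equation}
This element lies in both the $G_-$-orbit and the $G(O)$-orbit of $\gamma$. A path $k(z)$ in $\Stab(\gamma)$ gives a morphism $\Aa^1\to\Gr$. On the preimage of $\Gr_0$, which is an open neighbourhood of $0$, the factorization exists and $k(z)_-$ is a morphism to $G_-$.

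\begin{prop}\label{prop:connected}
If $(\Gr_0)^{\iota,\xi}$ is nonempty, it is connected.
\end{prop}

\begin{proof}
We first show that $\cX\cap G_-$ is a single $G_-$-orbit. An element $\gamma$ of this set lifts $t\mapsto-t$ to the trivial bundle on $\mathrm{Spec}\,\C[t^{-1}]$, with trivial action over the fixed point. By (F3) and (F1) there is an invariant section, that is, some $g\in G[t^{-1}]$ with $\gamma\bar g=g$. Multiplying $g$ on the right by a constant, we get $\gamma=g\cdot1$ with $g\in G_-$.

Now let $\gamma_0,\gamma_1\in\cX^\xi\cap G_-$. There are $h\in G(O)$ and $g\in G_-$ with $\gamma_1=h\cdot\gamma_0$ and $\gamma_0=g\cdot\gamma_1$. Then $k=gh$ lies in $\Stab(\gamma_0)$, and $\gamma_0^k=\gamma_1$. Join $1$ to $k$ by a path $k(z)$ in $\Stab(\gamma_0)$, using (F2). The map $z\mapsto\gamma_0^{k(z)}$ is a morphism from an open subset of $\Aa^1$ to $\cX^\xi\cap G_-$, and its image contains $\gamma_0$ and $\gamma_1$.
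\end{proof}

\subsection{Tangent spaces}
\label{ss:tangent}

For a finite-dimensional vector space $V$, put $V_-=t^{-1}V[t^{-1}]$, and write $v=v_-+v_+$ according to $V(F)=V_-\oplus V(O)$. For a cocharacter $\lambda$ of $\GL(V)$, let $\|\lambda\|_V$ be the sum of the absolute values of its weights, with multiplicity.

\begin{lem}\label{lem:index}
Let $(\lambda,\sigma)$ be a representation of $N$ on $V$, and let $h\in\GL(V)(O)$. Suppose that $\gamma=h\cdot(t^\lambda\sigma)$ lies in $\GL(V)[t^{-1}]$, with value $\epsilon$ at $t=\infty$. Define an involution of $V(F)$ by $\Theta v=\gamma\bar v$, and put
\[ D(V)=\{u\in V_-\cap(V(O)+\gamma V(O))\mid\Theta u=-u\}. \]
Then $D(V)=\{\Theta v_--v_-\mid v\in V(F)^\Theta\}$, and
\[ \dim D(V)=\tfrac14\bigl(\|\lambda\|_V+\tr(\epsilon,V)-\tr(\sigma,V)\bigr). \]
\end{lem}

\begin{proof}
Note that $\Theta V_-=V_-$ and $\Theta V(O)=\gamma V(O)$. If $\Theta v=v$, then $\Theta v_--v_-=v_+-\Theta v_+$ lies in $D(V)$. Conversely, let $u=b+\Theta b'\in D(V)$ with $b,b'\in V(O)$. Then $u=\frac12(u-\Theta u)=b''-\Theta b''$, where $b''=\frac12(b-b')$. The vector $v=b''-\frac12u$ is fixed by $\Theta$ and satisfies $\Theta v_--v_-=u$.

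The modules $V_-$ and $V(O)+\gamma V(O)$ glue to a vector bundle $\cV$ on $\Pp^1$, and $\Theta$ lifts $t\mapsto-t$ to $\cV$. This bundle contains $V\otimes\cO(-1)$ with colength $\frac12\|\lambda\|_V$. Hence $H^1(\cV)=0$ and $\dim H^0(\cV)=\frac12\|\lambda\|_V$.

The trace of $\Theta$ on the fibre at $\infty$ is $-\tr(\epsilon,V)$. To compute the trace at $0$, apply $h^{-1}$. The lattice becomes $\bigoplus_jt^{\min\{j,0\}}V_j(O)$, where the $V_j$ are the weight spaces of $\lambda$, and $\Theta$ becomes $v\mapsto t^\lambda\sigma\bar v$. This exchanges the summands $j$ and $-j$, so the trace is $\tr(\sigma,V_0)=\tr(\sigma,V)$. By the holomorphic Lefschetz formula, $\Theta$ has trace $\frac12(\tr(\sigma,V)-\tr(\epsilon,V))$ on $H^0(\cV)$. Its $(-1)$-eigenspace there is $D(V)$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The stratum is open in the fixed-point set of an involution of the nonsingular variety $\Gr_0^\lambda$, so it is nonsingular. It is connected by Proposition~\ref{prop:connected}. Right translation identifies the tangent space of $\Gr_0^\lambda$ at $\gamma$ with $\fg_-\cap(\fg(O)+\Ad(\gamma)\fg(O))$, and the differential of $\iota$ with $-\Theta$. So the tangent space of the stratum is $D(\fg)$. Apply Lemma~\ref{lem:index} with $\epsilon=1$, noting that $\|\lambda\|_\fg=4\langle\lambda,\rho\rangle$.
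\end{proof}

\subsection{Restriction to an eigenline}
\label{ss:necessity}

\begin{prop}\label{prop:necessity}
If $(\Gr_0)^{\iota,\xi}$ is nonempty, then $\kappa\leq\lambda$.
\end{prop}

\begin{proof}
Take $\cF\in\Bun_G^\xi(\Aa^2/N)$. Let $\ell\subset\Pp^2$ be a line through the origin on which $\cF$ has splitting type $\nu$. The group $\C^\times$ of dilations of $\ell$ lifts to $\cF|_\ell$ so as to act trivially at infinity and by $\nu$ at the origin; this fixes our sign convention for $\nu$. By (F4), the automorphisms of $\cF|_\ell$ covering dilations form a group with Levi factor $Z_G(\nu)\times\C^\times$.

Suppose a reductive subgroup of $N$ preserves $\ell$. Its action on $\cF|_\ell$ can be conjugated into this Levi factor. As it acts trivially on the fibre at infinity, it then acts through the factor $\C^\times$.

Applied to $\Gm$ and a coordinate axis, this shows that the axis has splitting type $\lambda=-w_0\lambda$, where $w_0\in W$ is the longest element. Applied to $\langle\sn\rangle$ and its $\ii$-eigenline $\ell$, it shows that $\sigma$ is conjugate to $\nu(\ii)$. The $\Gm$-translates of this eigenline all have type $\nu$, and they specialize to an axis. Hence $\nu\leq\lambda$.

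If $\langle\nu,\alpha\rangle>4$ for some root $\alpha$, then $\nu-4\alpha^\vee$ is a shorter element of $\conv(W\nu)$ with the same value at $\ii$. Repeating this step leads to a $W$-conjugate of $\kappa$. Thus $\kappa\leq\nu\leq\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
\label{ss:sufficiency}

We assume that $(\Gr_0)^{\iota,\xi}$ is empty and deduce that $\kappa\not\leq\lambda$. The idea is to realize $\xi$ by allowing $\sn$ to act at infinity through an involution $\epsilon\in G$. When $\epsilon$ is chosen minimally, all such realizations reduce to a proper subgroup of $G$, and this allows us to compute $\kappa$.

All the data split over the almost simple factors of $G$, so we assume that $G$ is almost simple. Let $\theta$ be the highest root. We write $(\ ,\ )$ for the Killing form, and use it to measure lengths in $\Lambda$. For $\mu\in\Lambda$ put
\[ Y_\mu=\cX^\xi\cap\bigl(G_-\cdot\mu(-1)\bigr). \]

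Some $Y_\mu$ is nonempty. Indeed, the $T$-stable open sets $t^\mu\Gr_0$ cover $\Gr$, because every $T$-orbit closure contains a $T$-fixed point. So we can write $t^\lambda\sigma=g^{-1}\cdot1$ and $g=t^\mu g_-g_+$, with $g_-\in G_-$ and $g_+\in G(O)$. Then $g_+\cdot(t^\lambda\sigma)=g_-^{-1}\cdot\mu(-1)$ lies in $Y_\mu$.

Fix a shortest $\mu$ with $Y_\mu\neq\varnothing$, which we may take to be dominant. By assumption $\mu\neq0$. A nonzero element of the coroot lattice is not minuscule, so $\langle\mu,\theta\rangle\geq2$. Since $Y_{\mu-2\theta^\vee}=Y_\mu$, minimality now gives
\begin{equation}\label{eqn:minimal}
\langle\mu,\theta\rangle=2\qquad\text{and}\qquad Y_{\mu-\theta^\vee}=\varnothing.
\end{equation}

Let $\epsilon=\mu(-1)$, and let $\fg=\fk\oplus\fp$ be the decomposition into $(\pm1)$-eigenspaces of $\Ad(\epsilon)$. Let $\fk_1$ be the simple ideal of $\fk$ containing the root spaces $\fg_{\pm\theta}$. Let $\fz$ be the sum of the other simple ideals of $\fk$, and $Z\subset G$ the corresponding connected subgroup.

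A root $\alpha$ with $\langle\mu,\alpha\rangle=2$ can be raised to $\theta$ by successively adding simple roots, and these must vanish on $\mu$. So $\fg_{\pm\alpha}\subset\fk_1$, and the roots of $Z$ vanish on $\mu$. Thus $Z$ is normal in the derived group of the Levi subgroup $Z_G(\mu)$, and is therefore simply connected. The set $R_\fp$ of roots in $\fp$ consists of those with $\langle\mu,\alpha\rangle=\pm1$.

\begin{lem}\label{lem:moment}
Let $\gamma\in Y_\mu$, and write $\gamma=(1+x(\gamma)t^{-1}+\cdots)\epsilon$. Then $x(\gamma)\in\fg$ is orthogonal to $\fk_1$.
\end{lem}

\begin{proof}
The set $Y_\mu$ is stable under conjugation by $Z_G(\epsilon)$, and the conjugates of $\fg_{-\theta}$ under the identity component of this group span $\fk_1$. So it suffices to show, for all $\gamma\in Y_\mu$, that the $\fg_\theta$-component of $x(\gamma)$ is zero.

Suppose not. Write $\gamma=g^{-1}\cdot\epsilon$ with $g=1+yt^{-1}+\cdots\in G_-$. Then $x(\gamma)=-y-\Ad(\epsilon)y$, so the $\fg_\theta$-component $y_\theta$ of $y$ is nonzero. Choose a strictly dominant $\eta\in\Lambda$, put $m=\langle\eta,\theta\rangle$, and let $z\in\C^\times$ act on loops by $g(t)\mapsto\eta(z)^{-1}g(z^{-m}t)\eta(z)$. All weights of this action on $\fg_-$ are positive, except for the weight zero on $\fg_\theta t^{-1}$. Considering $\log g$, we see that $g$ tends to $\exp(y_\theta t^{-1})$ as $z\to0$. The identity
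\[
\begin{bmatrix}1&t^{-1}\\0&1\end{bmatrix}
=\begin{bmatrix}t^{-1}&0\\0&t\end{bmatrix}
\begin{bmatrix}1&0\\t^{-1}&1\end{bmatrix}
\begin{bmatrix}t&1\\-1&0\end{bmatrix}
\]
shows that this limit lies in $t^{-\theta^\vee}\Gr_0$. That set is open and $\C^\times$-stable, so $g=t^{-\theta^\vee}g_-g_+$ with $g_-\in G_-$ and $g_+\in G(O)$. But then
\[ g_+\cdot\gamma=g_-^{-1}\cdot(\mu-\theta^\vee)(-1)\in Y_{\mu-\theta^\vee}, \]
contradicting~\eqref{eqn:minimal}.
\end{proof}

The next lemma reflects the principle that a Hamiltonian action with zero moment map is trivial. We prove it directly.

\begin{lem}\label{lem:reduction}
Every $\gamma\in Y_\mu$ lies in $Z[t^{-1}]\epsilon$. Moreover, if $\Theta v=\Ad(\gamma)\bar v$, then $\Theta v_--v_-\in\fz(F)$ for all $v\in\fg(F)^\Theta$.
\end{lem}

\begin{proof}
The Lie algebra $\fg(F)^\Theta$ is conjugate to $\fg(F_0)$, so it is spanned by nilpotent elements. For such an element $v$, the path $k(z)=\exp(zv)$ lies in $\Stab(\gamma)$. By~\eqref{eqn:dress}, $\gamma^{k(z)}$ is a curve in $Y_\mu$ whose derivative at $z=0$ is $(\Theta v_--v_-)\gamma$.

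Let $\Res$ denote the coefficient of $t^{-1}$. The derivative of $x$ along this curve is $-(1+\Ad(\epsilon))\Res v$. So Lemma~\ref{lem:moment} gives $\Res(b,v)=0$ for all $b\in\fk_1$ and all $v\in\fg(F)^\Theta$. Take $v=u+\Theta u$ with $u\in\fg(F)$ arbitrary. Since $\Res(b,\Theta u)=-\Res(\Theta b,u)$, we obtain $\Res(b-\Theta b,u)=0$. Hence $\Theta b=b$, which says that $\gamma$ centralizes $\fk_1$.

Next we show that the centralizer of $\fk_1$ in $\fg$ lies in $\fk$. Write $\fp=\fp_0\oplus\fp_1$, where $\fp_0$ is the centralizer of $\fk_1$ in $\fp$ and $\fp_1=[\fk_1,\fp]$. These summands are orthogonal and $\fk$-stable. So $([\fp_0,\fp_1],\fk)=0$, whence $[\fp_0,\fp_1]=0$. It follows that $\fp_0+[\fp_0,\fp_0]$ is an ideal of $\fg$. It commutes with $\fk_1$, so it is zero.

Thus $\gamma\epsilon$, viewed as a morphism $\Aa^1\to G$ sending $0$ to $1$, takes values in a connected reductive group with derived group $Z$. A morphism from $\Aa^1$ to a torus is constant, so $\gamma\epsilon$ takes values in $Z$. This proves the first claim. Applying it to the curves $\gamma^{k(z)}$ and differentiating gives the second.
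\end{proof}

Fix $\gamma\in Y_\mu$. As $\epsilon$ commutes with $Z$, the element $\gamma\epsilon$ is a fixed point of $\iota$ for the group $Z$. By Proposition~\ref{prop:orbits} for $Z$, we have $\gamma\epsilon=h\cdot(t^{\lambda'}\sigma')$, where $h\in Z(O)$ and $(\lambda',\sigma')$ is a homomorphism $N\to Z$ with $\lambda'\in\Lambda$. Then $\gamma=h\cdot(t^{\lambda'}\sigma'\epsilon)$, so $(\lambda',\sigma'\epsilon)$ belongs to $\xi$.

Let $W_Z$ be the Weyl group of $Z$. Proposition~\ref{prop:necessity} for $Z$ provides a cocharacter
\[ \nu\in\conv(W_Z\lambda') \]
such that $\nu(\ii)$ is $Z$-conjugate to $\sigma'$, and $|\langle\nu,\alpha\rangle|\leq4$ for all roots $\alpha$ of $Z$.

Now apply Lemma~\ref{lem:index} to the action of $\gamma$ on $\fp$. By Lemma~\ref{lem:reduction}, $D(\fp)=0$. Since $\epsilon$ acts on $\fp$ as $-1$, we get
\begin{equation}\label{eqn:chain}
\|\lambda'\|_\fp=\dim\fp-\tr(\sigma',\fp)
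=\sum_{\alpha\in R_\fp}\bigl(1-\cos\tfrac{\pi}{2}\langle\nu,\alpha\rangle\bigr)
\leq\|\nu\|_\fp\leq\|\lambda'\|_\fp.
\end{equation}
The first inequality holds because $1-\cos\frac{\pi j}{2}\leq|j|$ for integers $j$, with equality only when $|j|\leq2$. The second holds because $\|\cdot\|_\fp$ is convex and $W_Z$-invariant. Both must be equalities.

From the first, $|\langle\nu,\alpha\rangle|\leq2$ for all $\alpha\in R_\fp$. Recall that $\mu$ vanishes on the roots of $\fz$, and note that $\nu$ vanishes on those of $\fk_1$. Hence $|\langle\nu+2\mu,\alpha\rangle|\leq4$ for every root $\alpha$ of $G$. Also, $(\nu+2\mu)(\ii)=\nu(\ii)\epsilon$ is conjugate to $\sigma$. We conclude that
\begin{equation}\label{eqn:kappa-found}
\nu+2\mu\in W\kappa.
\end{equation}
The second equality has the following consequence.

\begin{lem}\label{lem:face}
Let $\Phi$ be the smallest face of $\conv(W_Z\lambda')$ containing $\nu$, and let $\beta$ be the barycentre of its vertices. Then $\Phi$ is exactly the subset of $\conv(W\lambda)$ on which $(\beta,\cdot)$ is maximal.
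\end{lem}

\begin{proof}
We claim that for each root $\alpha$ of $G$, either the reflection $s_\alpha$ preserves $\Phi$, or $\alpha$ does not take both positive and negative values on $\Phi$. There are three kinds of roots to consider.
\begin{itemize}
\item A root of $\fk_1$ vanishes on $\Phi$.
\item For a root of $\fz$, describe $\Phi$ as the subset of $\conv(W_Z\lambda')$ maximizing some $(\chi,\cdot)$. If $\langle\chi,\alpha\rangle=0$ then $s_\alpha\Phi=\Phi$, and if $\langle\chi,\alpha\rangle>0$ then $\alpha\geq0$ on $\Phi$.
\item For $\alpha\in R_\fp$, write $\nu$ as a convex combination of all the vertices of $\Phi$, with positive coefficients. If $\alpha$ took both signs on these vertices, the second inequality in~\eqref{eqn:chain} would be strict.
\end{itemize}
It follows from the claim that $\alpha\geq0$ on $\Phi$ whenever $\langle\beta,\alpha\rangle>0$, and that $s_\alpha\Phi=\Phi$ whenever $\langle\beta,\alpha\rangle=0$.

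Let $\lambda_1\in W\lambda$ be any vertex of $\Phi$. By the first property, $\lambda_1$ and $\beta$ lie in a common closed Weyl chamber. So the subset of $\conv(W\lambda)$ maximizing $(\beta,\cdot)$ is $\conv(W_\beta\lambda_1)$, where $W_\beta$ is the stabilizer of $\beta$. In particular it contains every vertex of $\Phi$. By the second property it is contained in $\Phi$, since $W_\beta$ is generated by reflections.
\end{proof}

The face $\Phi$ lies in the span of the coroots of $Z$, so it is orthogonal to $\mu$. Hence $(\beta,\nu+2\mu)=(\beta,\nu)$ is the maximal value in Lemma~\ref{lem:face}, and yet $\nu+2\mu\notin\Phi$. Therefore $\nu+2\mu\notin\conv(W\lambda)$. By~\eqref{eqn:kappa-found}, $\kappa\not\leq\lambda$. Together with Proposition~\ref{prop:necessity}, this proves Theorem~\ref{thm:main}. \qed

\section{Finite subgroups of $\SL(2)$}
\label{sect:finite}

In this section $G$ is almost simple and $M=\Bun_{G,\tau_\infty}^{\tau,a}(\Aa^2/\Gamma)$. The proof of Theorem~\ref{thm:finite} draws on two known ideas. One is that restriction to a fibre of a ruling is a smooth map on moduli, as in Walter's work on vector bundles~\cite{walter}. The other is the factorization principle of~\cite{bfg}, by which a bundle is assembled from independent data at different fibres.

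\subsection{Two ruled surfaces}
\label{ss:ruled}

After conjugation, $\Gamma\subset\Gm$ in case (1) of Theorem~\ref{thm:finite}, and $\sn\in\Gamma\subset N$ in case (2). Put $\Gamma_0=\Gamma\cap\Gm$, and let $x,y$ be the coordinates on $\Aa^2$. We use the following equivariant compactification $X$ of $\Aa^2$, with a ruling $\pi:X\to\Pp^1$ and a section $\Sigma$.
\begin{enumerate}
\item In the cyclic case, $X=\Pp^1\times\Pp^1$, $\pi=y$ and $\Sigma=\{x=\infty\}$.
\item In the binary dihedral case, $X$ is the blow-up of $\Pp^1\times\Pp^1$ at $(0,\infty)$ and $(\infty,0)$, $\pi=xy$, and $\Sigma$ is one of the two exceptional curves.
\end{enumerate}
The fibres $X_0$ and $X_\infty$ are reduced and $\Gamma$-stable. Each is a projective line in case (1), and a pair of crossing lines exchanged by $\sn$ in case (2).

The boundary $X\smallsetminus\Aa^2=X_\infty\cup\Gamma\Sigma$ is a tree of projective lines. If an equivariant bundle is trivial on $\Sigma$, a trivialization on $X_\infty$ extends uniquely to this tree. So $M$ parametrizes equivariant bundles on $X$ with invariants $\tau$ and $a$, equipped with a $\tau_\infty$-equivariant trivialization on $X_\infty$, and satisfying the \emph{open} condition of being trivial on $\Sigma$.

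If a bundle $\cF$ is trivial on $X_\infty$, then $R^1\pi_*(\ad\cF(-\Sigma))$ and $R^1\pi_*\ad\cF$ vanish near $\infty$. So these sheaves are torsion, $\cF$ is trivial on the general fibre, and $\pi_*(\ad\cF(-\Sigma))=0$. Since $\chi(\cO_X(-\Sigma))=0$, the Riemann--Roch theorem gives
\begin{equation}\label{eqn:length}
2h^\vee a(\cF)=\operatorname{length}R^1\pi_*(\ad\cF(-\Sigma)).
\end{equation}

\subsection{Bundles near the special fibres}

Let $\ell$ be the component of $X_0$ meeting $\Sigma$, and $p$ the point of intersection. For $m\geq1$, let $\cB_m$ be the stack of $\Gamma$-equivariant $G$-bundles on the divisor $mX_0$ such that, up to conjugacy, $\Gamma$ acts by $\tau$ at the origin and $\Gamma_0$ acts by $\tau_\infty$ at $p$. These conditions are open and closed.

\begin{lem}\label{lem:jets}
The stack $\cB_m$ is smooth and connected.
\end{lem}

\begin{proof}
Obstructions lie in $H^2$ of a curve and so vanish. Hence $\cB_m$ is smooth and $\cB_{m+1}\to\cB_m$ is smooth and surjective. The lifts of a given bundle form an affine space, so the fibres of this map are connected. We may therefore assume $m=1$.

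An object of $\cB_1$ amounts to a $\Gamma_0$-equivariant bundle on $\ell$, with an extension to $\Gamma$ of the action on the fibre at the origin. Given two objects, choose a $\Gamma$-equivariant isomorphism of their fibres at the origin and a $\Gamma_0$-equivariant isomorphism at $p$. As $\Gamma_0$ is finite, these extend equivariantly to the formal neighbourhoods in $\ell$. Away from these two points $\Gamma_0$ acts freely, so both objects are equivariantly trivial there by (F3) and (F1).

The two objects therefore differ only in their gluing maps. At each of the two points the difference is an element of $G(\C((s)))$, where $s$ is a local coordinate on $\ell/\Gamma_0$. By (F2) and (F5), the objects lie in a family over $\Aa^1$.
\end{proof}

For $b\in\{0,\infty\}$, let $\widehat X_b$ be the base change of $X$ to the completed local ring of $\Pp^1$ at $b$.

\begin{prop}\label{prop:match}
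Let $M'$ and $M''$ be connected components of $M$. There exist $\cF'\in M'$ and $\cF''\in M''$ which are equivariantly isomorphic over $\widehat X_0$ and over $\widehat X_\infty$, compatibly with the trivializations on $X_\infty$.
\end{prop}

\begin{proof}
Since $H^1(X_\infty,\cO)=0$, an equivariant trivialization on $X_\infty$ extends to $\widehat X_\infty$. So the condition at $\infty$ holds for any two bundles in $M$.

The restriction map $M\to\cB_m$ has differential
\[ H^1(X,\ad\cF(-X_\infty))^\Gamma\to H^1(mX_0,\ad\cF)^\Gamma. \]
Its cokernel embeds in
\[ H^2(X,\ad\cF\otimes\pi^*\cO(-m-1))=H^1(\Pp^1,(R^1\pi_*\ad\cF)(-m-1)), \]
which vanishes because $R^1\pi_*\ad\cF$ is torsion. So the restriction map is smooth. The images of $M'$ and $M''$ are thus open, and they meet because $\cB_m$ is irreducible.

Let $I_m$ be the scheme of triples consisting of $\cF'\in M'$, $\cF''\in M''$ and an equivariant isomorphism between their restrictions to $mX_0$. It is of finite type, and we have shown that it is nonempty. The images of the $I_m$ in $I_1$ form a decreasing sequence of nonempty constructible sets. As $\C$ is uncountable, they have a common closed point. Replace each $I_m$ by its fibre over that point, repeat with $I_2$, and so on. This produces two bundles with compatible isomorphisms over all the $mX_0$. By Grothendieck's existence theorem, these come from an isomorphism over $\widehat X_0$.
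\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Take $\cF'\in M'$ and $\cF''\in M''$ as in Proposition~\ref{prop:match}, and write $\cJ_b$ for their common restriction to $\widehat X_b$. We will place both bundles in one irreducible family.

Put $X^\circ=\pi^{-1}(\C^\times)$. Then $X^\circ/\Gamma\cong\Pp^1\times\C^\times$, with coordinates $(r,s)$ as follows. In case (1), $(r,s)=(xy,y^{|\Gamma|})$. In case (2), $X^\circ/\Gamma_0$ has coordinates $u=(x/y)^{|\Gamma_0|/2}$ and $\pi$, and $\sn$ acts by $(u,\pi)\mapsto(\pm u^{-1},-\pi)$. Choose a M\"obius transform $u'$ of $u$ on which $\sn$ acts by $-1$, and take $(r,s)=(u'\pi,\pi^2)$. Let $q:X^\circ\to\Pp^1\times\C^\times$ be the quotient map.

Regard points of $\Bun_G^n(\Aa^2)$ as framed bundles on $\Pp^1\times\Pp^1$, with coordinates $(r,s)$. Let $U^n$ be the open subset of bundles that are trivial on the line $s=0$. By (F4), the framing along $r=\infty$ trivializes each $\cG\in U^n$ canonically near the lines $s=0$ and $s=\infty$.

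Let $\phi_b$ be a $\Gamma$-invariant section of $\cJ_b$ over $\widehat X_b\smallsetminus X_b$, for $b=0,\infty$. By (F5) we can use these sections to glue $q^*\cG$ to $\cJ_0$ and $\cJ_\infty$. The result is an equivariant bundle $\cF(\cG,\phi_0,\phi_\infty)$ on $X$, trivialized on $X_\infty$, and the construction works in families. The quotient of $\widehat X_b\smallsetminus X_b$ by $\Gamma$ is a projective line over $\C((s^{\pm1}))$. So any two choices of $\phi_b$ differ by an element of $G(\C((s^{\pm1})))$.

The bundle $\cF'$ arises in this way. Indeed, the only nontrivial stabilizers in $X^\circ$ occur along $\Gamma\Sigma$ in case (2), and they act trivially on $\cF'$ because $\tau_\infty$ is trivial. So $\cF'|_{X^\circ}=q^*\cE$ by (F3), and $\cE$ is trivial on the general fibre because its pull-back is. By (F1) we can trivialize $\cE$ along $\{\infty\}\times\C^\times$. This trivializes $\cE$ away from finitely many fibres. Extending it trivially across $s=0$ and $s=\infty$ gives $\cG'\in U^{n'}$ for some $n'$, with $\cF'\cong\cF(\cG',\phi_0',\phi_\infty')$. Likewise $\cF''\cong\cF(\cG'',\phi_0'',\phi_\infty'')$ with $\cG''\in U^{n''}$.

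We claim that $n'=n''$. For $\cF=\cF(\cG,\phi_0,\phi_\infty)$, the length in~\eqref{eqn:length} is the sum of contributions at $0$ and $\infty$, which depend only on the $\cJ_b$, and a contribution over $\C^\times$, which depends only on $\cG\in U^n$. To evaluate the latter, extend $q^*\cG$ trivially across $X_0$ and $X_\infty$ instead. The contributions at $0$ and $\infty$ then vanish. After blowing up $X$, this extension is the pull-back of $\cG$ under a morphism of degree $|\Gamma|$, so its second Chern class is $|\Gamma|n$. Thus $a(\cF)-|\Gamma|n$ depends only on the $\cJ_b$, and the claim follows from $a(\cF')=a(\cF'')$.

By (F2), join $\phi_b'$ to $\phi_b''$ by a path $\phi_b(z)$. The bundles $\cF(\cG,\phi_0(z),\phi_\infty(z))$ form a family over $U^{n'}\times\Aa^1$, which is irreducible by (F6). The open subset where they are trivial on $\Sigma$ maps to $M$, and its image contains $\cF'$ and $\cF''$. Hence $M'=M''$. \qed

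\begin{rmk}\label{rmk:sp8}
Theorem~\ref{thm:finite}(1) fails for every nonabelian finite $\Gamma$. Take $G=\mathrm{Sp}(8)$, $\tau_\infty=(\C^2)^{\oplus4}$, $\tau=(\C^2\otimes\C^2)^{\oplus2}$ and $a=4$. In the ADHM description of symplectic bundles~\cite[Appendix A]{nak}, the auxiliary orthogonal representation of $\Gamma$ is then $(\C^2)^{\oplus2}$. Its two endomorphisms vanish, because $-1\in\Gamma$. What remains is an injection $\C^2\to\C^4$ with isotropic image for a nondegenerate quadratic form, taken modulo $\SL(2)$. The two families of isotropic planes give two components. This is the phenomenon behind the non-normality of the nilpotent orbit closure of type $(3,3,1,1)$ in $\mathfrak{sp}(8)$, found by Kraft and Procesi~\cite{kp}.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:e8}}

Now $|\Gamma|=120$, $2h^\vee=60$ and $a=480$. Let $M_0\subseteq M$ consist of the bundles that are trivial on every line $y=c$ with $c\neq0$. For the ruling $\pi=y$, the torsion sheaf in~\eqref{eqn:length} defines a divisor of fixed degree on $\Aa^1$. It varies algebraically with the bundle, and its support is the set of $c$ for which the bundle is nontrivial on $y=c$. So $M_0$ is closed. Since $M$ is nonsingular, it suffices to show that $M_0\neq M$ and that $M_0$ contains a nonempty open set.

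For the first claim, let $P\subset\Aa^2$ be a union of four free $\Gamma$-orbits. The group $\mathrm{Ext}^1(I_P,\cO_{\Pp^2})$ is the sum of the lines $\Lambda^2T_z\Aa^2$ for $z\in P$. Its invariant element $\partial_x\wedge\partial_y$ gives, by Serre's construction, an equivariant $\SL(2)$-bundle
\[ 0\to\cO\to\cE\to I_P\to0 \]
with $c_2=480$. This bundle is trivial on $\ell_\infty$. The group $\Gamma$ acts unipotently, hence trivially, on $H^0(\ell_\infty,\cE)$ and on the fibre at the origin. On any line meeting $P$, the bundle has a nonzero section with a zero, so it is nontrivial. Inducing along a root subgroup $\SL(2)\subset G$ gives a point of $M\smallsetminus M_0$.

For the second claim we adapt the construction of Friedman and Morgan~\cite[Section 3]{fm}. Let $S=\Pp^2/\Gamma$, and let $f:\widetilde S\to S$ be the minimal resolution of the singularity at the origin only. The exceptional curves $C_1,\dots,C_8$ form an $\mathrm{E}_8$ configuration. Each root $\alpha$ of $G$ thus gives a divisor $C_\alpha$ with $C_\alpha^2=-2$, which is effective if $\alpha>0$. The roots span the character lattice of $T$, so there is a $T$-bundle $\cT$ on $\widetilde S$ to which each root $\alpha$ associates $\cO(C_\alpha)$. It is trivial away from the exceptional curves.

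We need three cohomological facts.
\begin{itemize}
\item $H^1(\widetilde S,\cO)=H^2(\widetilde S,\cO)=0$, because the same holds on $S$ and the singularity is rational.
\item $H^2(\widetilde S,\cO(C))=0$ for every divisor $C$ supported on the $C_j$. Indeed, $f_*\cO(C)$ has finite colength in $\cO_S$, and $R^1f_*\cO(C)$ has finite support.
\item $H^1(\widetilde S,\cO(-C_\alpha))=0$ for $\alpha>0$. Indeed, $\chi(\cO_{C_\alpha})=1$ by adjunction and $H^1(\cO_{C_\alpha})=0$ by rationality, so $H^0(\cO_{C_\alpha})=\C$.
\end{itemize}

Let $\cU$ be the locus of $G$-bundles on $\widetilde S$ having a $B$-reduction whose associated $T$-bundle is $\cT$. For such a reduction, the vector bundle associated to $\fg/\mathrm{Lie}\,B$ is filtered by the $\cO(-C_\alpha)$ with $\alpha>0$, so its $H^1$ vanishes. The reduction therefore extends to any deformation of the $G$-bundle. Since $\cT$ is rigid, $\cU$ is open in the stack of $G$-bundles on $\widetilde S$.

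For $\cE\in\cU$ we also have $H^2(\ad\cE)=H^2(\ad\cE(-C_j))=0$. So $\cU$ is smooth, as is its restriction map to the stack of $G$-bundles on each $C_j$. By (F4), a general $\cE\in\cU$ is trivial on all the $C_j$. Such a bundle descends to $S$, by the local argument of~\cite[Lemma 3.4]{fm}.

Let $\cF$ be the pull-back to $\Pp^2$ of the descended bundle. On a line missing the origin, its structure group reduces to the unipotent radical of $B$, so it is trivial there. In particular it is trivial on $\ell_\infty$. All stabilizers act trivially on the fibres of $\cF$, and every element of $\Gamma$ fixes a point of $\ell_\infty$, so both $\tau$ and $\tau_\infty$ are trivial. Finally,
\[ c_2(\ad\cE)=-\sum_{\alpha>0}C_\alpha^2=240,\qquad\text{so}\qquad a(\cF)=\frac{120\cdot240}{60}=480. \]
Hence $\cF$, with any framing, is a point of $M$.

By (F3), the universal family on $\Pp^2\times M$ descends to $S\times M$, and then pulls back to $\widetilde S\times M$. The set of points of $M$ for which the resulting bundle lies in $\cU$ is open, and we have just seen that it is nonempty. Its members are trivial on every line missing the origin, so it is contained in $M_0$. \qed

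\begin{thebibliography}{99}

\bibitem{ah}
P.~N.~Achar and A.~Henderson, \emph{Geometric Satake, Springer correspondence, and small representations}, Selecta Math.\ (N.S.) \textbf{19} (2013), 949--986.

\bibitem{bl}
A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{320} (1995), 335--340.

\bibitem{bf}
A.~Braverman and M.~Finkelberg, \emph{Pursuing the double affine Grassmannian, I: Transversal slices via instantons on $A_k$-singularities}, Duke Math.\ J.\ \textbf{152} (2010), 175--206; arXiv:0711.2083.

\bibitem{bfg}
A.~Braverman, M.~Finkelberg and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in \emph{The unity of mathematics}, Progr.\ Math.\ \textbf{244}, Birkh\"auser, Boston, 2006, 17--135.

\bibitem{bfn}
A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Instanton moduli spaces and $\mathcal{W}$-algebras}, Ast\'erisque \textbf{385} (2016); arXiv:1406.2381.

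\bibitem{cy1}
T.-H.~Chen and L.~Yi, \emph{Matsuki duality for loop groups}, arXiv:2604.15712.

\bibitem{cy2}
T.-H.~Chen and L.~Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases}, arXiv:2609.39079.

\bibitem{c-b}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math.\ \textbf{126} (2001), 257--293.

\bibitem{fm}
R.~Friedman and J.~W.~Morgan, \emph{Exceptional groups and del Pezzo surfaces}, in \emph{Symposium in honor of C.~H.~Clemens}, Contemp.\ Math.\ \textbf{312}, Amer.\ Math.\ Soc., Providence, 2002; arXiv:math/0009155.

\bibitem{harder}
G.~Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent.\ Math.\ \textbf{4} (1967), 165--191.

\bibitem{h}
A.~Henderson, \emph{Involutions on the affine Grassmannian and moduli spaces of principal bundles}, Bull.\ Inst.\ Math.\ Acad.\ Sin.\ (N.S.) \textbf{13} (2018), 43--97; numbering as in arXiv:1512.04254.

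\bibitem{kp}
H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment.\ Math.\ Helv.\ \textbf{57} (1982), 539--602.

\bibitem{kron}
P.~B.~Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J.\ Differential Geom.\ \textbf{32} (1990), 473--490.

\bibitem{lww}
K.~Lu, W.~Wang and A.~Weekes, \emph{Shifted twisted Yangians and affine Grassmannian islices}, arXiv:2510.10652.

\bibitem{nak}
H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal{N}=4$ gauge theories, I}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{20} (2016), 595--669.

\bibitem{ram}
A.~Ramanathan, \emph{Deformations of principal bundles on the projective line}, Invent.\ Math.\ \textbf{71} (1983), 165--191.

\bibitem{sts}
M.~A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{21} (1985), 1237--1260.

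\bibitem{st1}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ.\ Math.\ IH\'ES \textbf{25} (1965), 49--80.

\bibitem{st2}
R.~Steinberg, \emph{Lectures on Chevalley groups}, University Lecture Series \textbf{66}, Amer.\ Math.\ Soc., Providence, 2016.

\bibitem{walter}
C.~Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, arXiv:alg-geom/9311005.

\end{thebibliography}

\end{document}
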